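\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rational Orbits of Unicritical Maps of Even Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The subject of this note is the set of rational numbers which are
\textbf{\textit{preperiodic}}, that is, have finite orbit, under the map
\begin{equation}\label{e1}
 f_c(z)~=~z^n+c\,,\qquad c\in\Q\,.
\end{equation}
(The point at infinity will never be counted.) If $n$ is odd, then $f_c$ is
increasing on the real line, so that all such points are fixed. For $n=2$
the expected answer is given by well known conjectures of Flynn, Poonen and
Schaefer \cite{FPS}, \cite{Po1}. For the remaining degrees there is the
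``generalized Poonen conjecture'' of Hutz \cite{H}, which predicts that
{\it for even $n\ge4$, no rational cycle of $f_c$ has period greater than
two.}

We will prove this conjecture, and list all rational preperiodic points, for
$n=4$ and for an infinite set of higher degrees which includes every power of
two. As far as I know, the answer was not previously known in any even
degree. The argument does not cover all even degrees, and it says nothing
about $n=2$.
\smallskip

One basic tool, taken from Milnor's note \cite{M}, is
multiplication around a cycle. The difference quotients
\begin{equation}\label{e2}
 \phi(x,y)~=~\frac{x^n-y^n}{x-y}
\end{equation}
along a periodic orbit have product $1$, and hence are units wherever they
are integral. (This identity is due to Benedetto \cite{Be}.) Milnor also uses
the coordinate $w=n^{1/(n-1)}z$, in which the derivative is the exact power
$w^{n-1}$. The scale which appears below at the primes dividing $n$ can be
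expressed in this coordinate.

The closest earlier work is by R.~Zhang \cite{Z}, who proved for $n\ge4$ that
the number of preperiodic points of $f_c$ in a number field $K$ is bounded in
terms of $K$ and $n$. He discovered that the linear factors of $\phi(x,y)$
are $(n-1)$-st powers, up to a common factor and a finite ambiguity, and then
applied quantitative forms of the theorems of Faltings. The resulting bounds
do not decide which periods occur. The new step here is to remove the
ambiguity, by choosing the pair $x,y$ according to its behavior at the primes
dividing $n$. This leads to Fermat equations which have been completely
solved. For bounds assuming the $abc$ conjecture, see \cite{L}, \cite{Pa},
\cite{DH}. Particular short periods were studied by Narkiewicz \cite{N2} and
Panraksa \cite{Pa}; the latter already used generalized Fermat equations in
the case of period two.

The results over $\Q$ are stated in \S\ref{s1} and proved in \S\ref{s2}. In
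\S\ref{s3} the same units are applied to polynomials with many critical
points, over any number field.

\section{Rational Orbits.}\label{s1}

Until the end of \S\ref{s2}, the degree $n\ge4$ is even, and $c$ and all
points are rational. For the two parameters $c=0$ and $c=-1$, the preperiodic
points are $0$ and $\pm1$, and exactly two of these are periodic.

\begin{theorem}\label{t1}
The map $z^4+c$ has at most two rational periodic points, and every rational
preperiodic point is either periodic or the negative of a periodic point. In
particular, there is no rational cycle of period three or more, and there are
at most four rational preperiodic points.
\end{theorem}

This is best possible. Apart from the empty set and the parameters $0$ and
$-1$, the theorem leaves three configurations, and all of them occur.

\begin{itemize}
\item One fixed point and its negative. For $c=-2$ we have
$1\mapsto-1\mapsto-1$.
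\smallskip
\item Two fixed points and their negatives. For $c=-15561/10^4$ the fixed
points are $13/10$ and $-9/10$.
\smallskip
\item A cycle of period two and its negative. For $c=-19561/10^4$ the cycle
consists of $-13/10$ and $9/10$.
\end{itemize}

\noindent The last two are governed by the equations $\phi(x,y)=1$ and
$\phi(x,y)=-1$. Each is a model of the curve $Y^2=X^3-4$, on which $(5,11)$
has infinite order. Thus both occur for infinitely many $c$. (Compare
\cite{Pa}.)
\smallskip

If $n$ is a multiple of four, let $2^a$ be the largest power of two dividing
$n$. Call an odd prime $p$ \textbf{\textit{exceptional}} if
$$ p\mid n\qquad{\rm and}\qquad p\equiv1\pmod{2^{a-1}}\,,$$
and let $r(n)$ be the number of exceptional primes.

\begin{theorem}\label{t2}
Let $n$ be a multiple of eight with $r(n)\le2$, and let $c\ne0,-1$. Then
either $f_c$ has no rational preperiodic point, or it has exactly two, namely
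a fixed point $x$ and its preimage $-x$.
\end{theorem}

The hypothesis holds for $n=8,\,16,\,32,\ldots$, and more generally for
$n=2^am$ with any fixed odd $m$ and all large $a$. The first multiple of
eight for which it fails is $8\cdot5\cdot13\cdot17=8840$.

If we ask only about periodic points, then more degrees are accessible.

\begin{theorem}\label{t3}
Suppose that $n$ is divisible by $4$ or by $6$, and has at most three
distinct prime factors. If $n\equiv4\pmod 8$ and $n>4$, suppose also that
$n-1$ has a prime factor $\ge7$. Then $f_c$ has at most two rational periodic
points.
\end{theorem}

As examples, Hutz's conjecture on cycles is true for
$n=4,\,6,\,8,\,12,\,16,\,18,\,20,\,24$. Finally, there is an estimate which
holds for all multiples of four.

\begin{theorem}\label{t4}
If $4\mid n$, then $f_c$ has at most $2\cdot4^{r(n)}$ rational periodic
points.
\end{theorem}

Since $r(n)=O(\log n/\log\log n)$, this bound grows more slowly than any
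power of~$n$.

\section{Proofs.}\label{s2}

We will need the following results from number theory. The
\textbf{\textit{odd part}} of a non-zero integer is its largest odd divisor.

\begin{itemize}
\item[\bf(A)] For $e\ge4$, the equation $X^e+Y^e=Z^2$ has no solution in
non-zero coprime integers. (Darmon and Merel \cite{DM}, with the small
exponents due to Poonen \cite{Po2}.) The only affine rational point of
$Y^2=X^3-1$ is $(1,0)$. (This is classical; see the curve 144A1 in \cite{C}.)
\smallskip

\item[\bf(B)] For $e\ge4$, the equation $X^4+Y^2=Z^e$ has no solution in
non-zero coprime integers. (Bennett, Ellenberg and Ng \cite{BEN}.)
\smallskip

\item[\bf(C)] For a prime $\ell\ge7$ and $\alpha\ge2$, the equation
$X^\ell+2^\alpha Y^\ell=Z^2$ has no solution in pairwise coprime odd integers
with $XY\ne\pm1$. (Bennett and Skinner \cite{BS}, Siksek \cite{Si}.)
\smallskip

\item[\bf(D)] Let $\ell$ be an odd prime. If three non-zero coprime integers
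have sum zero, and their odd parts are $\ell$-th powers, then their absolute
values are $1,1,2$. (This is the equation $X^\ell+2^\alpha Y^\ell+Z^\ell=0$.
See \cite{W}, \cite{TW} for $\alpha=0$, \cite{DM} for $\alpha=1$, and
\cite{R2} for $1<\alpha<\ell$. The case $\ell=3$ goes back to Euler and
Legendre.)
\smallskip

\item[\bf(E)] Let $\ell\ge5$ be prime. There are no non-zero coprime integers
with $A+B+C=0$ and $32\mid B$, such that the exponent of every prime $p\ge5$
in $ABC$ is divisible by $\ell$.
\end{itemize}

\noindent The last statement is the standard argument of Serre
\cite[\S4]{Se}. Interchanging $A$ and $C$ if necessary, we have
$A\equiv-1\pmod4$. The curve $Y^2=X(X-A)(X+B)$ is then semistable, with
minimal discriminant $2^{-8}(ABC)^2$ and with irreducible $\ell$-torsion. It
is modular by \cite{W}, \cite{TW}, so Ribet's theorem \cite{R1} yields a
non-zero cusp form of weight two on $\Gamma_0(6)$. No such form exists.
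\medskip

Now fix $f=f_c$, and assume that it has at least one preperiodic point. Let
$v_p$ be the $p$-adic valuation. A prime $p$ will be called
\textbf{\textit{good}} if $v_p(c)\ge0$, and \textbf{\textit{bad}} otherwise.
The first lemma is known. (Compare \cite{Be}, \cite[\S3]{M}, \cite{Z}, and
for the last sentence \cite{RZ}.)

\begin{lem}\label{l1}
If $p$ is good, then every preperiodic point is $p$-integral, and
$\phi(x,y)$ is a $p$-adic unit for any two distinct periodic points $x,y$. If
$2$ is good, then there are at most two periodic points.
\end{lem}

{\bf Proof.} If $v_p(x)<0$ then $v_p(f(x))=n\,v_p(x)$, so the orbit is
infinite. Now let $x_j$ and $y_j$ be the orbits of two distinct periodic
points, with common period $h$. Since $f$ permutes the periodic points, we
have $x_j\ne y_j$, and
$$\prod_{j=0}^{h-1}\phi(x_j,y_j)~=~\prod_{j=0}^{h-1}
 \frac{x_{j+1}-y_{j+1}}{x_j-y_j}~=~1\,.$$
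Each factor on the left is $p$-integral, so each is a unit. If $p=2$ and
$x\equiv y\pmod2$, then $\phi(x,y)\equiv nx^{n-1}\equiv0\pmod 2$. Hence
distinct periodic points are distinct modulo $2$.\qed
\medskip

Next let $p$ be bad. If $n\,v_p(x)<v_p(c)$, then the valuations along the
orbit of $x$ tend to $-\infty$. If $n\,v_p(x)>v_p(c)$, then
$v_p(f(x))=v_p(c)$, and the same thing happens. Thus all preperiodic points
have the same valuation $-s_p=v_p(c)/n$, where $s_p$ is a positive integer.
Let $D$ be the product of the numbers $p^{s_p}$ over all bad primes. Then
every preperiodic point is a fraction with denominator $D$ and with numerator
prime to $D$. Given two preperiodic points we will always write
$$ x=u/D\,,\qquad y=v/D\,,\qquad f(x)=u'/D\,,\qquad f(y)=v'/D\,,$$
so that
\begin{equation}\label{e3}
 u^n-v^n~=~D^{n-1}(u'-v')\,.
\end{equation}

Note that {\it zero can be preperiodic only if $c=0$ or $c=-1$.} For in that
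case there are no bad primes, so $c\in\Z$; and the orbit of zero is unbounded
if $c\ge1$ or $c\le-2$.

For each bad prime $p$ define an equivalence relation on the preperiodic
points, writing $x\sim_p y$ if $u\equiv v\pmod p$ when $p$ is odd, or if
$u\equiv v\pmod4$ when $p=2$. In terms of the coordinate $w=n^{1/(n-1)}x$ of
any preperiodic point, set
$$\lambda_p~=~-v_p(w^{n-1})~=~(n-1)s_p-v_p(n)~>~0\,.$$

\begin{lem}\label{l2}
Let $p$ be bad. If $x\sim_p y$ and $x\ne y$, then
\begin{equation}\label{e4}
 v_p(u'-v')~=~v_p(u-v)-\lambda_p\,.
\end{equation}
Consequently:
\begin{itemize}
\item[\rm(a)] If there are at least two periodic points, then they are not
all equivalent under $\sim_p$.
\item[\rm(b)] If $p\nmid n$, then $v_p(u-v)$ is divisible by $n-1$ for any
two distinct preperiodic points.
\end{itemize}
\end{lem}

Part (b) is due to Zhang \cite[\S2]{Z}. It is important for us that part (a)
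holds also for the primes dividing $n$.
\smallskip

{\bf Proof.} If $x\sim_p y$, the binomial theorem gives the familiar formula
$v_p(u^n-v^n)=v_p(u-v)+v_p(n)$. Together with (\ref{e3}) this proves
(\ref{e4}). If all periodic points were equivalent, we could apply (\ref{e4})
indefinitely to two of them, and the valuation of an integer would become
negative. This proves (a). For (b), use induction on $v_p(u-v)$. There is
nothing to prove if it is zero. Otherwise $x\sim_p y$, since $p$ is odd. By
(\ref{e4}), the images are then distinct preperiodic points for which the
valuation is smaller by $(n-1)s_p$.\qed
\medskip

By a \textbf{\textit{unit pair}} we will mean two preperiodic points $x,y$
with $f(x)\ne f(y)$, such that $\phi(x,y)$ is a unit at every good prime. By
Lemma \ref{l1}, any two distinct periodic points form a unit pair. For a unit
pair, the integer $\phi(u,v)=D^{n-1}\phi(x,y)$ has only bad prime factors.
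Since no bad prime divides $u$, it follows that $u$ and $v$ are coprime. Let
$\Phi_j(U,V)$ denote the $j$-th homogeneous cyclotomic polynomial.

\begin{lem}\label{l3}
Let $x,y$ be a unit pair, let $m$ be an even divisor of $n$, and put
$U=u^{n/m}$, $V=v^{n/m}$. Then $U\ne\pm V$. Let $j>1$ be a divisor of $m$,
and let $p\nmid m$ be a prime for which $v_p(\Phi_j(U,V))$ is not divisible
by $n-1$. Then $p$ is bad, $p$ divides $n$, and $f(x)\sim_p f(y)$. If $m=4$,
then $p$ is exceptional.
\end{lem}

{\bf Proof.} We have
$$ 0~\ne~u^n-v^n~=~U^m-V^m~=~\prod_{i\mid m}\Phi_i(U,V)\,,$$
so $U\ne\pm V$. The prime $p$ divides $\Phi_j(U,V)$, which divides
$\phi(u,v)$ since $j>1$. Hence $p$ is bad, and $p\nmid UV$. As $X^m-1$ has
distinct roots modulo $p$, no other factor of the displayed product is
divisible by $p$. Therefore (\ref{e3}) yields
$$ v_p\big(\Phi_j(U,V)\big)~=~(n-1)s_p+v_p(u'-v')\,.$$
Thus $v_p(u'-v')$ is not divisible by $n-1$. It follows from Lemma
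\ref{l2}(b) that $p\mid n$. Also this valuation is positive and $p$ is odd, so
$f(x)\sim_p f(y)$. Finally, if $m=4$, then $(u/v)^{n/4}$ has order $2$ or $4$
modulo $p$. The order of $u/v$ is then divisible by $2^{a-1}$, and hence so
is $p-1$.\qed

\begin{lem}\label{l4}
Let $e\ge3$ be odd. Let $U\ne\pm V$ be coprime integers such that the odd
parts of $U+V$ and of $U^2+V^2$ are $e$-th powers. Then:
\begin{itemize}
\item[\rm(a)] $U\not\equiv V\pmod4$.
\item[\rm(b)] If $e\ge5$ and both $U$ and $V$ are squares, then $UV=0$.
\item[\rm(c)] If $e$ has a prime factor $\ell\ge7$, then $UV$ is even.
\end{itemize}
\end{lem}

{\bf Proof.} First suppose that $U$ and $V$ are both odd. Then $S=(U+V)/2$
and $T=(U-V)/2$ are non-zero coprime integers of opposite parity. The number
$S^2+T^2=(U^2+V^2)/2$ is odd, so by hypothesis
$$ S=2^\alpha A^e\,,\qquad S^2+T^2=B^e\,,$$
with $A$ and $B$ odd, and $B>1$. Thus
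\begin{equation}\label{e5}
 B^e+2^{2\alpha}(-A^2)^e~=~T^2\,,
\end{equation}
where $A,B,T$ are pairwise coprime. If $U\equiv V\pmod4$, then $\alpha=0$,
and (\ref{e5}) contradicts (A). (For $e=3$, use the point $(B/A^2,\,T/A^3)$
on $Y^2=X^3-1$.) This proves (a). Otherwise $\alpha\ge1$ and $T$ is odd. If
$e$ has a prime factor $\ell\ge7$, then (\ref{e5}) contradicts (C). This
proves (c).

In case (b), the squares $U$ and $V$ cannot both be odd, by (a). Hence
$U^2+V^2$ is odd, and is itself an $e$-th power. Since $U^2$ is a fourth
power, (B) implies that $UV=0$.\qed
\medskip

{\bf Proof of Theorem \ref{t4}.} By Lemma \ref{l1} we may assume that $2$ is
bad. To each periodic point $u/D$ assign the class of the odd number $u$
modulo $4$, together with the class of $u^{n/4}$ modulo each bad exceptional
prime $p$. By (\ref{e3}) the class of $u^n$ modulo $p$ is the same for all
periodic points, so there are at most $2\cdot4^{r(n)}$ possible lists.

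Suppose that two distinct periodic points had the same list, and apply Lemma
\ref{l3} with $m=4$. For each bad exceptional $p$ we have
$U\equiv V\not\equiv0\pmod p$, so that $p$ divides neither $\Phi_2=U+V$ nor
$\Phi_4=U^2+V^2$. Therefore the odd parts of these two numbers are $(n-1)$-st
powers. But $U\equiv V\pmod4$, contradicting Lemma \ref{l4}(a).\qed

\begin{rem}
For $n=4$ this argument has a simple meaning. If two distinct periodic points
satisfied $x\sim_2y$, then we would have $\phi(x,y)=4\xi^3=f'(\xi)$, with
$\xi=AB/D$. In other words, the point supplied by the mean value theorem
would be rational. The absence of suitable points on $Y^2=X^3-1$ forbids
this.
\end{rem}

To handle the exceptional primes more efficiently, we use an elementary
observation.

\begin{lem}\label{l5}
If two equivalence relations on a set each have at least two classes, then
some pair of elements is inequivalent under both.
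\end{lem}

{\bf Proof.} Choose $x,y$ inequivalent under the first relation. If they are
equivalent under the second, choose $z$ outside their common class. Then one
of the pairs $x,z$ and $y,z$ will serve.\qed
\medskip

Suppose that there are at least two periodic points, and that $p$ is bad. By
Lemma \ref{l2}(a), and since $f$ permutes the periodic points, each of the
relations
\begin{equation}\label{e6}
 x\sim_p y\qquad{\rm and}\qquad f(x)\sim_p f(y)
\end{equation}
divides the periodic points into at least two classes.

\begin{lem}\label{l6}
Suppose that $4\mid n$, that $r(n)\le2$, and that there are at least two
periodic points. Then there are distinct periodic points for which
$U=u^{n/4}$ and $V=v^{n/4}$ satisfy the hypotheses of Lemma \ref{l4} with
$e=n-1$.
\end{lem}

{\bf Proof.} By Lemma \ref{l5} we can choose distinct periodic points with
$f(x)\not\sim_p f(y)$ for every bad exceptional prime $p$. Now apply Lemma
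\ref{l3} with $m=4$.\qed
\medskip

It remains to control the points which are not periodic. The only rational
preimages of $f(x)$ are $\pm x$. Hence, if some preperiodic point is neither
periodic nor the negative of a periodic point, then its orbit contains a
solution $y$ of
\begin{equation}\label{e7}
 f(y)=-x\,,\qquad{\rm with}~~x\ne0~~{\rm periodic}.
\end{equation}

\begin{lem}\label{l7}
For any even $n\ge4$, Equation {\rm(\ref{e7})} has no solution in which $x$
is a fixed point.
\end{lem}

{\bf Proof.} We would have $y^n=x^n-2x$, so that $Y=(y/x)^{n/2}$ satisfies
$$ (1-Y)(1+Y)~=~2/x^{n-1}\,.$$
Write $Y=\eta/\theta$ in lowest terms. The three integers $\theta-\eta$,
$\theta+\eta$ and $-2\theta$ are non-zero with sum zero, and no odd prime
divides two of them. Since $n-1$ is odd, the displayed equation shows that
their odd parts are $(n-1)$-st powers. By (D), their absolute values are
proportional to $1,1,2$ in some order. Thus $Y=0$ or $Y=\pm3$, and $x^{n-1}$
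is equal to $2$ or $-1/4$. Both are impossible, since $n-1\ge3$.\qed
\medskip

{\bf Proof of Theorem \ref{t1}.} Since $r(4)=0$, there are at most two
periodic points by Theorem \ref{t4}. We may assume that $c\ne0,-1$. By Lemma
\ref{l7}, we need only exclude a solution of (\ref{e7}) in which $x$ has
period two. Put $x^*=f(x)$. Then
$$(x+x^*)(x^2+x^{*2})~=~\phi(x,x^*)~=~-1\,,$$
so that $x+x^*$ is a unit at every good prime. On the other hand
$$ (x\mp y)\,\phi(x,\pm y)~=~x^4-y^4~=~x^*+x\,.$$
Hence both $x,y$ and $x,-y$ are unit pairs. By Lemma \ref{l3}, the odd parts
of $u+v$, $u-v$ and $u^2+v^2$ are cubes. Lemma \ref{l4}(a) now shows that
$u\not\equiv\pm v\pmod4$, so $u$ and $v$ have opposite parity. Applying (D)
with $\ell=3$ to the identity
$$ (u+v)^2+(u-v)^2-2(u^2+v^2)~=~0\,,$$
we find that $(u+v)^2=(u-v)^2$. Thus $uv=0$, and zero is preperiodic,
contrary to our assumption on $c$.\qed
\medskip

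{\bf Proof of Theorem \ref{t2}.} Suppose that there are two periodic points,
and choose a pair as in Lemma \ref{l6}. Since $n/4$ is even, $U$ and $V$ are
squares, so $UV=0$ by Lemma \ref{l4}(b). Then zero is periodic, which is
impossible for $c\ne0,-1$. Therefore the only periodic point is a fixed point
$x\ne0$, and Lemma \ref{l7} completes the proof.\qed
\medskip

{\bf Proof of Theorem \ref{t3}.} The cases $n=4$ and $8\mid n$ follow from
Theorems \ref{t1} and~\ref{t2}. In the other cases we may assume by Lemma
\ref{l1} that $2$ is bad, so that all numerators are odd. Suppose that there
are at least two periodic points.

If $n\equiv4\pmod8$, then $r(n)\le2$, and the pair given by Lemma \ref{l6}
contradicts Lemma \ref{l4}(c).

There remains the case $n\equiv6\pmod{12}$. At most one prime $q\ge5$ divides
$n$. By Lemma \ref{l5} and (\ref{e6}), we can choose periodic points with
$x\not\sim_2y$, and also with $f(x)\not\sim_q f(y)$ if $q$ exists and is bad.
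Apply Lemma \ref{l3} with $m=6$, and consider the identity
$$ 3\,(U^2+UV+V^2)~-~(U^2-UV+V^2)~-~2\,(U+V)^2~=~0\,.$$
The expressions in parentheses are $\Phi_3$, $\Phi_6$ and $\Phi_2$. Hence
every prime $p\ge5$ occurs in each of the three non-zero terms with an
exponent divisible by $n-1$. Since $n/6$ is odd and $x\not\sim_2y$, we have
$4\mid U+V$. Thus the last term is divisible by $32$, while the other two are
odd. These properties persist when we divide by the greatest common divisor.
As $n-1$ is prime to $6$, it has a prime factor $\ell\ge5$, and we have
contradicted (E).\qed

\section{Other Polynomial Families.}\label{s3}

The arguments above, like those of \cite{Z}, depend on the factorization of
$x^n-y^n$. For a general polynomial there is no such factorization. However,
a single long cycle produces enough units to replace it, at least in part.
This gives new cases of the uniform boundedness conjecture of Morton and
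Silverman \cite{MS1} for periodic points.

Let $K$ be a number field, and $\Sigma$ a finite set of primes of $K$. Call
$P\in K[z]$ \textbf{\textit{admissible}} if, at every prime outside $\Sigma$,
its coefficients are integral and its leading coefficient is a unit. Any given
non-zero polynomial is admissible for a suitable~$\Sigma$.

\begin{theorem}\label{t5}
For $n\ge5$ there is a constant $M=M(K,\Sigma,n)$ with the following
property. If $P$ is admissible of degree $n$, if $c\in K$ is arbitrary, and
if $P(z)+c$ has a cycle of period $h$ in $K$, then the odd part of $h$ is at
most $M$. If $n\ge7$ is odd, then $h\le M$, so that the number of periodic
points in $K$ is bounded independently of $P$ and $c$.
\end{theorem}

{\bf Proof.} Enlarge $\Sigma$ so that it contains the primes dividing $n$.
Let $G_m$ be the group of all $t\in K^*$ whose valuations outside $\Sigma$
are divisible by $m$. By finiteness of the class number and the unit theorem,
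$G_m/K^{*m}$ is finite. Hence the elements of
$$ T_m~=~\{\,t~:~t\in G_{n-1}~~{\rm and}~~1-t\in G_m\,\}$$
all come from $K$-points on finitely many curves
$\alpha X^{n-1}+\beta Y^m=1$. These curves have genus at least two if
$m=n-1\ge4$, or if $m=2$ and $n\ge7$. In both cases $T_m$ is finite, by
Faltings' theorem \cite{F} that such a curve has only finitely many
$K$-points.

Let $\{z_j\}$ be the cycle, with $j\in\Z/h\Z$, and let $\nu$ be the valuation
at a prime outside $\Sigma$. First suppose that $\nu(c)<0$. Just as in
\S\ref{s2}, every $z_j$ has valuation $-s=\nu(c)/n$. If $i\ne j$ and
$\nu(z_i-z_j)>-s$, then the difference quotient of $P$ at $z_i,z_j$ has
valuation exactly $-(n-1)s$, since $n$ is a unit and the terms of lower degree
have larger valuation. The induction of Lemma \ref{l2}(b) therefore gives
\begin{equation}\label{e8}
 \nu(z_i-z_j)~\equiv~-s\pmod{n-1}\qquad{\rm for~all}~~i\ne j\,.
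\end{equation}

Next suppose that $\nu(c)\ge0$. Multiplying around the cycle as in Lemma
\ref{l1}, we see that $\delta(k)=\nu(z_{j+k}-z_j)$ is independent of $j$. By
the ultrametric inequality $\delta(ik)\ge\delta(k)$. Hence {\it $\delta(k)$
depends only on the subgroup of $\Z/h\Z$ generated by $k$.} (This observation
is due to Narkiewicz \cite{N1}; compare \cite{MS2}.)

Write $h=2^b h'$ with $h'$ odd. If $h'>1$, put $y_j=z_{2^bj}$ for
$j\in\Z/h'\Z$. Whenever $j$ and $j-1$ are both prime to $h'$, the two
preceding paragraphs show that
$$ t=\frac{y_j-y_0}{y_1-y_0}\qquad{\rm and}\qquad
 1-t=\frac{y_1-y_j}{y_1-y_0}$$
belong to $G_{n-1}$. Distinct $j$ give distinct $t$, so
$$ h'\prod_{p\mid h'}(1-2/p)~\le~\#T_{n-1}\,.$$
The left side tends to infinity with the odd number $h'$. Thus $h'$ is
bounded.

Finally let $n\ge7$ be odd, suppose that $b\ge2$, and now put $y_j=z_{h'j}$
for $j\in\Z/2^b\Z$. For each $j\equiv3\pmod4$ consider the cross-ratios
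$$ t=\frac{(y_1-y_0)(y_j-y_2)}{(y_1-y_2)(y_j-y_0)}\,,\qquad
 1-t=\frac{(y_2-y_0)(y_1-y_j)}{(y_1-y_2)(y_j-y_0)}\,.$$
If $\nu(c)\ge0$, then $\nu(t)=0$, while
$\nu(1-t)=2\delta(2h')-2\delta(h')$ is even. If $\nu(c)<0$, then by
(\ref{e8}) both valuations are divisible by the even number $n-1$. Hence
$t\in T_2$. Again distinct $j$ give distinct $t$, so $2^{b-2}\le\#T_2$. This
bounds $h$; and there are at most $n^h$ points of period $h$.\qed

\begin{rem}[What Remains]
Every number is a first power, so these methods yield nothing for quadratic
maps. Two further questions are left open here.

\begin{quote}
{\it Does $z^n+c$ have at most two rational periodic points for every even
$n\ge4$?}
\end{quote}

\noindent The first degree not covered is $n=10$. For multiples of eight, the
only obstacle is that Lemma \ref{l5} is false for three equivalence
relations, so that exceptional primes may survive as coefficients in the
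Fermat equations.

\begin{quote}
{\it If $P$ has large even degree, is the power of two dividing the period of
a $K$-rational cycle of $P(z)+c$ bounded independently of $c\in K$?}
\end{quote}
\end{rem}

\begin{thebibliography}{BEN}

\bibitem[Be]{Be} R. Benedetto, {\it An elementary product identity in
polynomial dynamics}, Amer. Math. Monthly {\bf 108} (2001) 860--864.

\bibitem[BEN]{BEN} M. Bennett, J. Ellenberg and N. Ng, {\it The Diophantine
equation $A^4+2^\delta B^2=C^n$}, Int. J. Number Theory {\bf 6} (2010)
311--338.

\bibitem[BS]{BS} M. Bennett and C. Skinner, {\it Ternary Diophantine
equations via Galois representations and modular forms}, Canad. J. Math.
{\bf 56} (2004) 23--54.

\bibitem[C]{C} J. Cremona, ``Algorithms for Modular Elliptic Curves'', 2nd
ed., Cambridge U. Press 1997.

\bibitem[DM]{DM} H. Darmon and L. Merel, {\it Winding quotients and some
variants of Fermat's Last Theorem}, J. Reine Angew. Math. {\bf 490} (1997)
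81--100.

\bibitem[DH]{DH} J. Doyle and W. Hindes, {\it Unicritical polynomials over
$abc$-fields: from uniform boundedness to dynamical Galois groups}, preprint
2024.

\bibitem[F]{F} G. Faltings, {\it Endlichkeitss\"atze f\"ur abelsche
Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. {\bf 73} (1983) 349--366.

\bibitem[FPS]{FPS} E. V. Flynn, B. Poonen and E. Schaefer, {\it Cycles of
quadratic polynomials and rational points on a genus-2 curve}, Duke Math. J.
{\bf 90} (1997) 435--463.

\bibitem[H]{H} B. Hutz, {\it Determination of all rational preperiodic points
for morphisms of ${\mathbb P}^N$}, Math. Comp. {\bf 84} (2015) 289--308.

\bibitem[L]{L} N. Looper, {\it Dynamical uniform boundedness and the
$abc$-conjecture}, Invent. Math. {\bf 225} (2021) 1--44.

\bibitem[M]{M} J. Milnor, {\it Arithmetic of unicritical polynomial maps},
Stony Brook IMS Preprint 2012/3.

\bibitem[MS1]{MS1} P. Morton and J. Silverman, {\it Rational periodic points
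of rational functions}, Internat. Math. Res. Notices (1994) 97--110.

\bibitem[MS2]{MS2} P. Morton and J. Silverman, {\it Periodic points,
multiplicities, and dynamical units}, J. Reine Angew. Math. {\bf 461} (1995)
81--122.

\bibitem[N1]{N1} W. Narkiewicz, {\it Polynomial cycles in algebraic number
fields}, Colloq. Math. {\bf 58} (1989) 151--155.

\bibitem[N2]{N2} W. Narkiewicz, {\it On a class of monic binomials}, Proc.
Steklov Inst. Math. {\bf 280}, suppl. 2 (2013) S65--S70.

\bibitem[Pa]{Pa} C. Panraksa, {\it Rational periodic points of $x^d+c$ and
Fermat--Catalan equations}, Int. J. Number Theory {\bf 18} (2022)
1111--1129.

\bibitem[Po1]{Po1} B. Poonen, {\it The classification of rational preperiodic
points of quadratic polynomials over $\Q$: a refined conjecture}, Math. Z.
{\bf 228} (1998) 11--29.

\bibitem[Po2]{Po2} B. Poonen, {\it Some Diophantine equations of the form
$x^n+y^n=z^m$}, Acta Arith. {\bf 86} (1998) 193--205.

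\bibitem[RZ]{RZ} I. Rajagopal and R. Zhang, {\it Uniform bounds on periodic
points of polynomials with good reduction}, preprint.

\bibitem[R1]{R1} K. Ribet, {\it On modular representations of
${\rm Gal}(\overline\Q/\Q)$ arising from modular forms}, Invent. Math.
{\bf 100} (1990) 431--476.

\bibitem[R2]{R2} K. Ribet, {\it On the equation $a^p+2^\alpha b^p+c^p=0$},
Acta Arith. {\bf 79} (1997) 7--16.

\bibitem[Se]{Se} J.-P. Serre, {\it Sur les repr\'esentations modulaires de
degr\'e $2$ de ${\rm Gal}(\overline\Q/\Q)$}, Duke Math. J. {\bf 54} (1987)
179--230.

\bibitem[Si]{Si} S. Siksek, {\it On the Diophantine equation
$x^2=y^p+2^kz^p$}, J. Th\'eor. Nombres Bordeaux {\bf 15} (2003) 839--846.

\bibitem[TW]{TW} R. Taylor and A. Wiles, {\it Ring-theoretic properties of
certain Hecke algebras}, Ann. of Math. {\bf 141} (1995) 553--572.

\bibitem[W]{W} A. Wiles, {\it Modular elliptic curves and Fermat's Last
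Theorem}, Ann. of Math. {\bf 141} (1995) 443--551.

\bibitem[Z]{Z} R. Zhang, {\it Dynamical uniform boundedness for unicritical
polynomials}, arXiv:2609.13431 (2026).

\end{thebibliography}

\bigskip
\end{document}
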